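\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Yb}{\overline{Y}}

\title{Quantum Toric Geometry: Holomorphic Rigidity}
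\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that a quantum toric stack determines its fan: two such stacks are isomorphic as complex analytic stacks if and only if their quantum fans are isomorphic. The isomorphism is not assumed to respect the quantum tori, and the fans need not be complete, simplicial or rational.

We also describe holomorphic morphisms in homogeneous coordinates, which extends the equivalence of categories of Katzarkov, Lupercio, Meersseman and Verjovsky beyond toric morphisms. As an application, we show that biholomorphic normal toric varieties, possibly singular and non-compact, are isomorphic as toric varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical toric variety is built from a fan, and the fan can be recovered from the variety. This statement has two versions. The elementary one takes the torus as given and says that toric morphisms correspond to morphisms of fans. The other one forgets the torus: toric varieties that are isomorphic as abstract algebraic varieties have isomorphic fans.

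\emph{Quantum Toric Geometry} was introduced by Katzarkov, Lupercio, Meersseman and Verjovsky \cite{KLMV}. The lattice is replaced by a finitely generated subgroup $\Gamma$ spanning $\R^d$, and the torus by the quantum torus $[\C^d/\Gamma]$. A \emph{quantum fan} $(\Delta,v)$ is a fan with a marked generator $v_i\in\Gamma$ on each ray. It defines a stack $\XX_{\Delta,\Gamma,v}$, which partially compactifies the quantum torus. A \emph{calibration} $h:\Z^n\to\Gamma$ defines a gerbe $\XX^{cal}_{\Delta,h}$ over this stack.

The main structure theorem of the theory \cite[Theorems 5.18 and 6.24]{KLMV} is the quantum form of the elementary statement: \emph{simplicial quantum fans and their stacks form equivalent categories}, with or without calibrations. The morphisms in that theorem are required to restrict to linear maps on the quantum tori. It therefore does not say whether two different fans can define the same analytic stack, nor whether the moduli spaces of \cite{KLMV} classify stacks or only their toric structures.

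The purpose of this paper is to remove the requirement on morphisms. Our main result is the following (cf. Theorem \ref{rigid}).

\begin{theorem}\label{A}
Let $(\Delta,v)$ in $\Gamma$ and $(\Delta',v')$ in $\Gamma'$ be arbitrary quantum fans.
\begin{enumerate}[\rm i)]
\item The complex analytic stacks $\XX_{\Delta,\Gamma,v}$ and $\XX_{\Delta',\Gamma',v'}$ are isomorphic if and only if some linear isomorphism $L$ carries $\Gamma$ onto $\Gamma'$, $\Delta$ onto $\Delta'$, and the $v_i$ onto the $v'_j$.
\item The stacks $\XX^{cal}_{\Delta,h}$ and $\XX^{cal}_{\Delta',h'}$ are isomorphic if and only if there are such an $L$ and an isomorphism $H:\Z^n\to\Z^{n'}$ with $Lh=h'H$ which matches the basis vectors attached to the rays.
\end{enumerate}
\end{theorem}

For a non-simplicial fan, the stack meant here is the global quotient of Section \ref{secGIT}. The proof uses neither convexity nor the fact that $\Gamma$ is real, so it also applies to LVMB manifolds and their non-compact analogues. It has the following consequence in the classical theory (cf. Corollary \ref{classical}): \emph{two normal toric varieties are biholomorphic if and only if their fans are isomorphic.}

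The second result concerns morphisms that need not be invertible. Every quantum toric stack is a quotient $[Y/G]$, where $Y$ is an open set of an affine space and $G$ is an abelian complex Lie group. The complement of the quantum torus is called the \emph{boundary}.

\begin{theorem}\label{B}
Let $\varphi:\XX=[Y/G]\to\XX'=[Y'/G']$ be a holomorphic morphism of quantum toric stacks, calibrated or not. Assume that the fan of $\XX'$ is simplicial, or that the image of $\varphi$ is not contained in the boundary.
\begin{enumerate}[\rm i)]
\item The morphism $\varphi$ comes from a homomorphism $G\to G'$ and an equivariant holomorphic map $Y\to Y'$ if and only if the Chern classes \eqref{chern} vanish. They do vanish if $\varphi$ is an isomorphism, or if the rays of $\XX$ span a subspace of codimension at most one.
\item If $\varphi$ maps the quantum torus into the quantum torus, it is obtained from a unique morphism of fans by translating along a holomorphic function $\XX\to\C^{d'}$.
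\item If $\Gamma$ is dense in $\R^d$ and the image of $\varphi$ is not contained in the boundary, then $\varphi$ is a toric morphism followed by a constant translation.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{secmor}. Point ii) is the equivalence of categories inside the analytic category. Point iii) says that, for dense $\Gamma$, linearity on the quantum torus need not be assumed. We also prove that, when the rays span, every isomorphism is isotopic to a toric one.

Three difficulties have no counterpart in the algebraic theory. The open set $Y$ can carry many non-trivial holomorphic line bundles. The group $G$ need not be reductive, and its image in the torus need not be closed, so its cocycles cannot be removed by averaging over $G$. Finally, when the rays do not span, a torus factor cannot in general be split off. The first difficulty is handled by the Remmert--Stein theorem and a flat connection. For Theorem \ref{A}, the other two are avoided by straightening the cocycle only along one invariant subspace, where the minors of the Jacobian matrix provide the required coboundary.

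Finally, let us discuss earlier work. For algebraic isomorphisms of classical toric varieties, rigidity is due to Demazure \cite{Dem} in the smooth complete case, to Demushkin \cite{Dk} and Gubeladze \cite{Gub} in the affine case, and to Berchtold \cite[Theorem 4.1]{Ber} in general. The plan of lifting an isomorphism to homogeneous coordinates and extracting a permutation from the lift is Berchtold's. The model for Theorem \ref{B} i) is Cox's description of morphisms \cite{Cox1,Cox2}.

In the irrational setting, Boivin \cite{Boi} extended the equivalence of \cite{KLMV} to non-simplicial fans; he uses other charts, which we do not compare with ours. Battaglia and Prato \cite{BP2} constructed equivariant morphisms of toric quasifolds. Both works deal with toric morphisms. Taroyan \cite{Tar} computed the equivariant holomorphic automorphisms of the Cox construction of a complete, possibly irrational, fan, and the automorphisms of rational moment-angle manifolds. Ishida \cite{Ish} classified compact complex manifolds with maximal torus actions up to equivariant biholomorphism. The case of our problem with no rays is a holomorphic analogue of the classification of irrational tori by Donato and Iglesias \cite{DI}.

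\section{Conventions on Stacks}

In this section, we describe morphisms of quotient stacks by cocycles and recall three analytic facts. We write $\T=\C^*$, $[p]=\{1,\dots,p\}$ and $E(t)=(e^{2i\pi t_1},\dots,e^{2i\pi t_p})$. The identity component of a group $G$ is $G^0$. Morphisms of stacks are taken up to $2$-isomorphism.

\begin{warning}
The base category of \cite{KLMV} consists of affine toric varieties and toric morphisms. We keep the same groupoids, but regard them as stacks over all complex manifolds, with the usual topology (cf. \cite[Warning 2.3]{KLMV}). This is what gives a meaning to non-toric morphisms.
\end{warning}

Let abelian complex Lie groups $G$ and $G'$ act on manifolds $Y$ and $Y'$. A morphism $\varphi:[Y/G]\to[Y'/G']$ consists of a principal $G'$-bundle $P\to Y$, a lift of the $G$-action to $P$ commuting with $G'$, and a $G$-invariant, $G'$-equivariant map $P\to Y'$, all holomorphic. A section of $P$ turns these data into holomorphic maps $F:Y\to Y'$ and $c:G\times Y\to G'$ with
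\begin{equation}\label{lift}
F(gy)=c(g,y)F(y),\qquad c(g_1g_2,y)=c(g_1,g_2y)\,c(g_2,y).
\end{equation}
We call $(F,c)$ a \emph{lift} of $\varphi$. Two lifts define the same morphism if and only if they differ by a \emph{gauge change}
\begin{equation}\label{gauge}
F(y)\longmapsto a(y)F(y),\qquad c(g,y)\longmapsto a(gy)\,c(g,y)\,a(y)^{-1},
\end{equation}
where $a:Y\to G'$ is holomorphic. The composite of two lifts is given by $F'\circ F$ and $c'(c(g,y),F(y))$. A lift is \emph{equivariant} if $c(g,y)=\alpha(g)$ does not depend on $y$. In that case $\alpha$ is a homomorphism.

We use the following facts \cite{GR1,GR2}. Let $Z$ be an analytic subset of codimension at least two in a complex manifold $N$.
\begin{enumerate}[\rm i)]
\item (Riemann) Holomorphic functions on $N\setminus Z$ extend to $N$.
\item (Remmert--Stein) Divisors on $N\setminus Z$ extend to divisors on $N$.
\item (Oka--Cartan) If $N$ is Stein, holomorphic line bundles on $N$ are classified by their first Chern class in $H^2(N,\Z)$.
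\end{enumerate}

\section{The category of abstract Quantum Fans}

In this section, we isolate the part of a quantum fan that the proofs use. This allows us to treat the calibrated and non-calibrated cases together.

\begin{definition}\label{deffan}
An \emph{abstract fan} $\FF=(\Lambda,V,h,b,K)$ consists of
\begin{enumerate}[\rm i)]
\item a countable abelian group $\Lambda$, a finite-dimensional complex vector space $V$, and a homomorphism $h:\Lambda\to V$ whose image spans $V$ over $\C$;
\item a homomorphism $b:\Z^p\to\Lambda$;
\item a simplicial complex $K$ on $[p]$ containing every singleton.
\end{enumerate}
\end{definition}

We set $b_i=b(e_i)$ and $v_i=h(b_i)$. Let $v:\C^p\to V$ be the linear map sending $e_i$ to $v_i$, and let $e$ be the codimension of its image. We say that $\FF$ is
\begin{itemize}
\item \emph{simplicial} if $(v_i)_{i\in I}$ is linearly independent for every $I\in K$;
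\item \emph{real} if the real span $V_\R$ of $h(\Lambda)$ is a real form of $V$;
\item \emph{dense} if it is real and $h(\Lambda)$ is dense in $V_\R$.
\end{itemize}

\begin{definition}
A \emph{morphism} $\FF\to\FF'$ is a triple $(H,L,M)$, where $H:\Lambda\to\Lambda'$ is a homomorphism, $L:V\to V'$ is linear, and $M$ is a $p'\times p$ matrix of non-negative integers. We require that $Lh=h'H$, that $Hb=b'M$, and that for every $I\in K$ the union of the supports of the columns $Me_i$, $i\in I$, belongs to $K'$.
\end{definition}

Thus a morphism is an isomorphism when $H$ and $L$ are bijective and $M$ is a permutation carrying $K$ onto $K'$.

\begin{example}\label{exfan}
A quantum fan $(\Delta,v)$ in $\Gamma\subset\R^d$ gives a real abstract fan. Take $\Lambda=\Gamma$, $V=\C^d$ and $b_i=v_i$, and let $K$ consist of the sets of rays that lie in a common cone. For a calibrated fan, take instead $\Lambda=\Z^n$, let $h$ be the calibration, and let the $b_i$ be the basis vectors attached to the rays.

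The maximal cones of $\Delta$ are spanned by the maximal faces of $K$. Hence isomorphisms of these abstract fans are exactly the maps listed in Theorem \ref{A}. For simplicial fans, our morphisms are those of \cite[Section 4]{KLMV} with empty sets of virtual generators. The matrix $M$ records the coordinates of $Lv_i$ in the smallest cone containing it.
\end{example}

\section{Quantum GIT}\label{secGIT}

In this section, we attach a stack to an abstract fan and put it in homogeneous coordinates.

\subsection{The stack of an abstract fan}
Set
\[
U=\{z\in\C^p\mid\{i\mid z_i=0\}\in K\},\qquad \GG=(\C^p\times\Lambda)/\{(k,b(k))\mid k\in\Z^p\}.
\]
The group $\GG$ acts on $U\times V$ by
\[
[t,\lambda]\cdot(z,x)=(E(t)z,\ x+h(\lambda)-v(t)).
\]

\begin{definition}
The stack of $\FF$ is $\XX=[U\times V/\GG]$. Its \emph{quantum torus} is the open substack $\TT=[\T^p\times V/\GG]=[V/\Lambda]$.
\end{definition}

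A morphism $(H,L,M)$ induces a morphism of stacks through $(z,x)\mapsto(z^M,Lx)$ and $[t,\lambda]\mapsto[Mt,H\lambda]$. We call such morphisms \emph{toric}. The group $V$ acts on $\XX$ by \emph{translations} of the second factor. Given $\varphi:\XX\to\XX'$ and a holomorphic function $u:\XX\to V'$, the \emph{twist} of $\varphi$ by $u$ is the composite of $(u,\varphi):\XX\to V'\times\XX'$ with this action.

\begin{example}\label{exchart}
Let $(\Delta,v)$ be a simplicial quantum fan and let $I\in K$. Complete $(v_i)_{i\in I}$ to a basis of $\R^d$ by elements of $\Gamma$, and let $A$ send this basis to the canonical one. Slice the open substack $\{z_j\neq0 \text{ for } j\notin I\}$ by setting $z_j=1$ for $j\notin I$ and by making the $v_i$-coordinates of $x$ vanish for $i\in I$. This gives
\[
\big[\C^{I}\times\C^{d-|I|}\big/(\Gamma/\Z^I)\big]=\big[\C^{I}\times\T^{d-|I|}/E(A\Gamma)\big].
\]
These are the charts of \cite[Section 5]{KLMV}. In both constructions, the gluings extend the identity of $[\C^d/\Gamma]$. Hence $\XX=\XX_{\Delta,\Gamma,v}$. In particular, a regular fan in a lattice, with its primitive generators, gives the usual toric manifold.
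\end{example}

\begin{example}\label{exquot}
The quotient of $\XX$ by a linear subspace $\mathfrak h\subset V$ is the stack of the abstract fan obtained by replacing $V$ with $V/\mathfrak h$. By \cite[Theorem 7.6]{KLMV}, the calibrated stack is the quotient by $\ker(h:\C^n\to\C^d)$ of the toric open set $\mathscr S\subset\C^n$ whose cones are indexed by $K$. So it is the stack of the calibrated abstract fan of Example \ref{exfan}.

An LVMB manifold is also a quotient of a toric manifold by a linear subspace \cite[Section 8]{KLMV}. It is therefore the stack of an abstract fan, which is not real.
\end{example}

\subsection{Homogeneous coordinates}
Choose a decomposition $V=v(\C^p)\oplus W$, defined over $\R$ if $\FF$ is real, and write $h=h_0+h_W$ accordingly. Thus $\dim W=e$. Set
\[
\hat G=\{(t,\lambda)\in\C^p\times\Lambda\mid v(t)=h_0(\lambda)\},
\]
and let $G$ be the image of $\hat G$ in $\GG$. Every $\GG$-orbit meets $Y=U\times W$ transversally, and the elements of $\GG$ that send a point of $Y$ into $Y$ are those of $G$. Hence
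\[
\XX=[Y/G],\qquad g\cdot(z,w)=(\chi(g)z,\ w+\tau(g)),
\]
where $\chi[t,\lambda]=E(t)$ and $\tau[t,\lambda]=h_W(\lambda)$. The character $\chi_i$ defines a line bundle $\LL_i$ on $\XX$, of which $z_i$ is a section. We record three properties of this presentation.

\begin{enumerate}[\rm (G1)]
\item The Lie algebra of $G$ is $\g=\ker v\subset\C^p$, and $\chi(\exp t)=E(t)$. In particular, $\chi$ has discrete kernel. The homomorphism $\tau$ vanishes on $G^0$, and its image spans $W$.
\item The action extends to $\Yb=\C^p\times W$. The complement $Z=\Yb\setminus Y$ is the union of the subspaces $Z_I=\{z_i=0\text{ for }i\in I\}$, where $I$ runs over the minimal non-faces of $K$. These have codimension at least two, so $Y$ is connected and simply connected.
\item If $E(t)=\chi(g)$, then $g$ has exactly one representative of the form $(t,\lambda)$. So $\hat G=\{(t,g)\in\C^p\times G\mid E(t)=\chi(g)\}$. In these terms, $\Lambda=\hat G/\hat G^0$ and $b_i$ is the class of $(e_i,1)$. The map $(\xi,w)\mapsto v(\xi)+w$ identifies $V$ with $(\C^p\times W)/(\g\times0)$, and $h$ sends the class of $(t,g)$ to that of $(t,\tau(g))$.
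\end{enumerate}

\begin{lemma}\label{monomial}
Let $\alpha:G\to G'$ be a holomorphic homomorphism, and let
\[
F(z,w)=(z^ME(mw),\,Aw)
\]
be an $\alpha$-equivariant map from $Y$ to $Y'$. Here $M$ has non-negative integer entries, and $m:W\to\C^{p'}$ and $A:W\to W'$ are linear. Then the induced morphism $\XX\to\XX'$ is toric. If $\alpha$ and $A$ are bijective and $M$ is a permutation carrying $K$ onto $K'$, it comes from an isomorphism of fans.
\end{lemma}

\begin{proof}
Equivariance means that $\chi'(\alpha(g))=\chi(g)^ME(m\tau(g))$ and $\tau'\alpha=A\tau$. By (G3), the formula
\[
\hat\alpha(t,g)=(Mt+m\tau(g),\,\alpha(g))
\]
defines a holomorphic homomorphism $\hat G\to\hat G'$. It induces $H:\Lambda\to\Lambda'$ on the groups of components. On the identity components, it gives $M\g\subset\g'$. Hence $(\xi,w)\mapsto(M\xi+mw,Aw)$ induces a linear map $L:V\to V'$. By (G3) again, $Lh=h'H$ and $Hb=b'M$. The condition on supports follows from $F(Y)\subset Y'$.

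The toric morphism of $(H,L,M)$ sends $(z,w)\in Y$ to $(z^M,v'(mw)+Aw)$. The gauge change $[mw,0]\in\GG'$ turns it into $(F,\alpha)$. Under the last hypotheses, $\hat\alpha$ and $(\xi,w)\mapsto(M\xi+mw,Aw)$ are isomorphisms, and so are $H$ and $L$.
\end{proof}

\section{Lifting holomorphic morphisms}

In this section, we show that morphisms have lifts, and we prove two lemmas used to normalize them. Let $\varphi:\XX\to\XX'$ be a morphism between the stacks of two abstract fans. Let $B\subset[p']$ be the set of indices $j$ such that $\varphi^*z'_j$ is not identically zero.

\begin{definition}
The morphism $\varphi$ is \emph{admissible} if the vectors $v'_j$, $j\notin B$, are linearly independent.
\end{definition}

This holds if $\FF'$ is simplicial, because $[p']\setminus B\in K'$. It also holds if the image of $\varphi$ meets $\TT'$, because then $B=[p']$. In particular, isomorphisms are admissible.

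Admissibility means that the projection $\mathrm{pr}:\g'\to\C^B$ is injective. We fix a linear map $r:\C^B\to\g'$ with $r\circ\mathrm{pr}=\mathrm{id}$.

\begin{proposition}\label{lifting}
An admissible morphism has a lift. Every lift $(F,c)$ extends holomorphically to maps $\Yb\to\Yb'$ and $G\times\Yb\to G'$, and every gauge change extends to $\Yb$.
\end{proposition}

\begin{proof}
Let $P\to Y$ be the principal $G'$-bundle of $\varphi$. For $j\in B$, the line bundle on $Y$ associated with $P$ and $\chi'_j$ has the non-zero section $\varphi^*z'_j$. Its divisor extends to the vector space $\Yb$, where every divisor is principal. So this line bundle is trivial. In other words, there is a nowhere vanishing holomorphic function $u_j$ on $P$ which transforms under $G'$ by $\chi'_j$.

Consider the $\g'$-valued form
\[
\theta=r\Big(\Big(\frac{du_j}{2i\pi u_j}\Big)_{j\in B}\Big).
\]
It is holomorphic, closed and $G'$-invariant. On the vector field generated by $t\in\g'$, it takes the value $r(\mathrm{pr}(t))=t$. Since $G'$ is abelian, $\theta$ is a flat holomorphic connection. Since $Y$ is simply connected, $P$ has a horizontal section. This gives a lift.

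The map $F$ extends by Riemann's theorem. A holomorphic map from $Y$ to $G'$ has the form $g'\exp(u)$ with $u:Y\to\g'$ holomorphic, so it extends too. For $c$, apply the same argument to $(t,y)\mapsto c(g_0\exp t,y)$ on $\g\times Y$, for each $g_0\in G$. By continuity, the extension descends to $G\times\Yb$.
\end{proof}

From now on, lifts are defined on $\Yb$. The identities \eqref{lift} and \eqref{gauge} hold there by continuity. Set
\[
S=\{0\}\times W\subset\Yb .
\]
This subspace is $G$-invariant, and $G^0$ fixes it pointwise.

\begin{lemma}\label{straight}
Let $N$ be $S$ or $\Yb$. Suppose that $t=(t_j):N\to\C^B$ is holomorphic and that
\[
\chi'_j(c(g,y))\,E\big(t_j(y)-t_j(gy)\big)
\]
is independent of $y\in N$, for all $g\in G$ and $j\in B$. Then a gauge change makes $c(g,y)$ independent of $y\in N$.
\end{lemma}

\begin{proof}
Let $\omega_g$ be the logarithmic derivative of $y\mapsto c(g,y)$, a $\g'$-valued form on $N$. The hypothesis gives $\mathrm{pr}(\omega_g)=d(t\circ g-t)$. Applying $r$, we get $\omega_g=d(rt\circ g-rt)$. After the gauge change $a=\exp(-rt)$, the logarithmic derivative is therefore zero. If $N=S$, we extend $a$ to $\Yb$ using the projection onto $W$.
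\end{proof}

\begin{lemma}\label{fourier}
Let $u$ be a holomorphic function on $W$.
\begin{enumerate}[\rm i)]
\item If $u\not\equiv0$ and $u(w+\tau(g))=\kappa(g)u(w)$ for all $g$ and $w$, then $\kappa=E(m\circ\tau)$ for some linear form $m$.
\item If $u(w+\tau(g))=u(w)+\beta(g)$ for all $g$ and $w$, then $\beta=m\circ\tau$ for some linear form $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G1), there are coordinates on $W$ in which $\tau(G)\supset\Z^e$. In case i), multiply $u$ by the exponential of a linear form to make it $\Z^e$-periodic. In case ii), subtract a linear form to the same effect. Neither operation affects the conclusion. Now expand $u=\sum_{k\in\Z^e}u_kE(k\cdot w)$ and compare coefficients. In case i), any $k$ with $u_k\neq0$ gives $\kappa(g)=E(k\cdot\tau(g))$. In case ii), the constant term gives $\beta=0$.
\end{proof}

\section{Holomorphic rigidity}

In this section, we prove Theorem \ref{A} for arbitrary abstract fans. Let $\varphi:\XX\to\XX'$ be an isomorphism, and let $(F,c)$ and $(F',c')$ be lifts of $\varphi$ and $\varphi^{-1}$. Their composite is a lift of the identity. So there is a holomorphic map $a:\Yb\to G$ with
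\begin{equation}\label{inverse}
F'(F(y))=a(y)y,\qquad c'(c(g,y),F(y))=a(gy)\,g\,a(y)^{-1}.
\end{equation}
The same holds with the two stacks exchanged.

\subsection{The differential along $S$}

\begin{lemma}\label{diff}
Let $y\in S$.
\begin{enumerate}[\rm i)]
\item The map $c(\cdot,y)$ restricts to an isomorphism $G^0\to G'^0$, and $G'^0$ fixes $F(y)$.
\item The differential $dF_y$ is invertible.
\item The point $F(y)$ lies on every component of $Z'$. There is a bijection $I\mapsto I'$ between the minimal non-faces of $K$ and those of $K'$ such that $dF_y(Z_I)=Z'_{I'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G^0$ fixes $y$, \eqref{lift} shows that $c(\cdot,y)$ is a homomorphism from $G^0$ to the stabilizer of $F(y)$. By \eqref{inverse}, it is injective. Hence $\dim G\leq\dim G'$, and equality holds by symmetry. The image is then $G'^0$, which proves i).

The vector fields generated by $\g$ vanish on $S$. So the differential of $y\mapsto a(y)y$ at a point of $S$ is the linear part of the action of $a(y)$, which is invertible. By \eqref{inverse}, $dF_y$ is injective. Hence $\dim\Yb\leq\dim\Yb'$, and equality holds by symmetry. This proves ii).

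We have $F(Y)\subset Y'$. Conversely, if $F(x)\in Y'$, then $a(x)x=F'(F(x))\in Y$, so $x\in Y$. Thus $F^{-1}(Z')=Z$, and $F$ maps the germ $(Z,y)$ isomorphically onto the germ $(Z',F(y))$. All the $Z_I$ pass through $y$. So the number of minimal non-faces of $K$ is the number of components of $Z'$ through $F(y)$. It is therefore at most the number of minimal non-faces of $K'$, and equality holds by symmetry. Taking tangent spaces of the components gives iii).
\end{proof}

Let $\nu=p+e=p'+e'$. Choose bases of $W$ and $W'$, and number the coordinates of $\Yb$ and of $\Yb'$ from $1$ to $\nu$, those of $W$ and $W'$ coming last. Put $\chi_i=1$ for $i>p$. The linear part of the action of $g$ is then
\[
\rho(g)=\mathrm{diag}(\chi_1(g),\dots,\chi_\nu(g)),
\]
and we define $\rho'$ in the same way. Write $D(w)$ for the Jacobian matrix of $F$ at $(0,w)$, and $c(g,w)$ for $c(g,(0,w))$.

Differentiate the first identity of \eqref{lift} at $(0,w)$. The derivative of $c$ contributes nothing, because $G'^0$ fixes $F(0,w)$. We obtain
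\begin{equation}\label{jac}
D(w+\tau(g))\,\rho(g)=\rho'(c(g,w))\,D(w).
\end{equation}

\subsection{Straightening the cocycle}

\begin{lemma}\label{constant}
The lift can be chosen so that $c(g,w)=\alpha(g)$ for all $w\in W$, where $\alpha:G\to G'$ is an isomorphism.
\end{lemma}

\begin{proof}
First let $g\in G^0$. Then $\tau(g)=0$, so by \eqref{jac} the matrix $\rho'(c(g,w))$ is conjugate to $\rho(g)$. Its diagonal entries take finitely many values, hence do not depend on $w$. As $\chi'$ has discrete kernel, $c(g,w)=\alpha_0(g)$ does not depend on $w$ either. By Lemma \ref{diff}, $\alpha_0:G^0\to G'^0$ is an isomorphism.

For a character $\mu$ of $G'^0$, set
\[
R'_\mu=\{j\mid\chi'_j|_{G'^0}=\mu\},\qquad R_\mu=\{i\mid\chi_i|_{G^0}=\mu\circ\alpha_0\}.
\]
By \eqref{jac} for $g\in G^0$, the matrix $D(w)$ is block diagonal, with blocks $D_\mu(w)$ indexed by $R'_\mu\times R_\mu$. Since $D(w)$ is invertible, each non-empty block is square, of some size $n_\mu$, and invertible. As $W$ is simply connected, we can write
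\[
\det D_\mu(w)=E(n_\mu t_\mu(w))
\]
with $t_\mu$ holomorphic.

Now let $g\in G$ be arbitrary, and let $j\in R'_\mu$. For $k\in R'_\mu$, the character $\chi'_k/\chi'_j$ is trivial on $G'^0$, while $c(g,W)$ lies in a single component of $G'$. Hence $(\chi'_k/\chi'_j)(c(g,w))$ is independent of $w$. Taking the determinant of the $\mu$-block of \eqref{jac}, we find that
\[
\Big(\chi'_j(c(g,w))\,E\big(t_\mu(w)-t_\mu(w+\tau(g))\big)\Big)^{n_\mu}
\]
is independent of $w$. Since $W$ is connected, the same is true without the exponent $n_\mu$. Lemma \ref{straight}, with $N=S$ and $t_j=t_\mu$, gives a gauge change after which $c(g,w)=\alpha(g)$.

The homomorphism $\alpha$ maps $G^0$ isomorphically onto $G'^0$, by Lemma \ref{diff} applied to the new lift. Since $\Yb$ and $\Yb'$ are connected, $c$ and $c'$ induce homomorphisms between $G/G^0$ and $G'/G'^0$. These are mutually inverse by \eqref{inverse} and its symmetric form, because $a(gy)a(y)^{-1}\in G^0$. The first of them is induced by $\alpha$. So $\alpha$ is an isomorphism.
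\end{proof}

\subsection{The isomorphism of fans}

\begin{theorem}\label{rigid}
Two abstract fans are isomorphic if and only if their stacks are isomorphic as complex analytic stacks.
\end{theorem}

\begin{proof}
An isomorphism of fans induces one of stacks. Conversely, let $\varphi$ be an isomorphism of stacks, and choose its lift as in Lemma \ref{constant}.

The $W'$-component $f(w)$ of $F(0,w)$ satisfies $f(w+\tau(g))=f(w)+\tau'(\alpha(g))$. By Lemma \ref{fourier} ii), there is a linear map $A:W\to W'$ with
\begin{equation}\label{base}
\tau'\circ\alpha=A\circ\tau.
\end{equation}
It is surjective, because $\alpha$ is surjective and $\tau'(G')$ spans $W'$. So $e\geq e'$, and $e=e'$ by symmetry. Hence $A$ is bijective and $p=p'$.

Call a character of $G$ \emph{inessential} if it has the form $E(m\circ\tau)$ for a linear form $m$, and likewise for $G'$. By \eqref{base}, the inessential characters of $G$ and $G'$ correspond under $\alpha$.

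Since $\det D(0)\neq0$, there is a permutation $\sigma$ of $[\nu]$ with $D_{\sigma(i),i}(0)\neq0$ for all $i$. It has the following two properties.
\begin{enumerate}[\rm a)]
\item \emph{For every $i$, the character $(\chi'_{\sigma(i)}\circ\alpha)/\chi_i$ is inessential.} Indeed, by \eqref{jac}, the non-zero function $D_{\sigma(i),i}$ satisfies the hypothesis of Lemma \ref{fourier} i) with this character as $\kappa$.
\item \emph{We have $\sigma(I)=I'$ for every minimal non-face $I$,} where $I\mapsto I'$ is the bijection of Lemma \ref{diff} at $y=0$. Indeed, if $i\notin I$, the $i$-th basis vector lies in $Z_I$. Its image under $D(0)$ lies in $Z'_{I'}$, so $\sigma(i)\notin I'$. Moreover $|I|=|I'|$, since $Z_I$ and $Z'_{I'}$ have the same dimension.
\end{enumerate}

Call an index $i\in[\nu]$ \emph{idle} if $\chi_i$ is inessential and $i$ belongs to no minimal non-face, and likewise on the primed side. By a) and b), $\sigma$ maps the idle indices bijectively onto the idle indices. Replacing this bijection with any other one preserves a) and b). The indices $p+1,\dots,\nu$ are idle on both sides, so we may assume that $\sigma$ fixes them.

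Now $\sigma$ is a permutation of $[p]$, and by b) it carries $K$ onto $K'$. By a), there are linear forms $m_i$ with $\chi'_{\sigma(i)}\circ\alpha=\chi_i\,E(m_i\circ\tau)$. Together with \eqref{base}, this shows that the map
\[
z'_{\sigma(i)}=z_i\,E(m_i(w)),\qquad w'=Aw
\]
from $Y$ to $Y'$ is $\alpha$-equivariant. Lemma \ref{monomial} gives an isomorphism $\FF\to\FF'$.
\end{proof}

Theorem \ref{A} follows, by Examples \ref{exfan}, \ref{exchart} and \ref{exquot}.

\begin{remark}
The spanning condition of Definition \ref{deffan} cannot be dropped. Without it, the data $\Lambda=0$, $V=\C$, $p=0$ would be allowed, and they give the manifold $\C$. So does the fan with one ray in the lattice $\Z$. Nor can holomorphic isomorphisms be replaced with smooth ones, since the Hirzebruch surfaces $\mathbb F_0$ and $\mathbb F_2$ are diffeomorphic.
\end{remark}

\section{Holomorphic morphisms of Quantum Toric Stacks}\label{secmor}

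In this section, we prove Theorem \ref{B}. The fan $\FF$ of the source is assumed to be real, as quantum fans are. The fan $\FF'$ is arbitrary.

\subsection{Equivariant lifts}
Let $G_\R\subset G$ consist of the classes $[t,\lambda]$ with $t\in\R^p$. For every $\lambda$, the equation $v(t)=h_0(\lambda)$ has a real solution, and $\g\cap\R^p$ is a real form of $\g$. So $G_\R$ meets every component of $G$, and a holomorphic function on $G$ that vanishes on $G_\R$ is zero. Moreover, $(\chi,\tau)$ maps $G_\R$ into $(S^1)^p\times W_\R$, and $\tau(G_\R)$ spans $W_\R$.

Choose a subgroup $\Pi\simeq\Z^e$ of $G_\R$ that $\tau$ maps isomorphically onto a lattice of $W_\R$. Choose a linear map $m_0:W\to\C^p$ with $\chi=E(m_0\circ\tau)$ on $\Pi$. The coordinates $(E(-m_0w)z,w)$ identify $\Yb/\Pi$ with $\C^p\times\T^e$. The map $w\mapsto(E(m_0w),w)$ induces a morphism $\iota:\T^e\to\TT$, which corresponds to the subspace $\{(1,\dots,1)\}\times\T^e$.

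\begin{theorem}\label{equivariant}
An admissible morphism $\varphi:\XX\to\XX'$ has an equivariant lift if and only if
\begin{equation}\label{chern}
c_1(\iota^*\varphi^*\LL'_j)=0\quad\text{in }H^2(\T^e,\Z)\qquad\text{for all }j.
\end{equation}
This condition holds if $e\leq1$, if $\varphi(\TT)\subset\TT'$, or if $\varphi$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $(F,c)$ be a lift. The restriction of the cocycle $\chi'_j\circ c$ to $\Pi$ defines a line bundle $\mathscr B_j$ on the Stein manifold $\Yb/\Pi$. Its restriction to the deformation retract $\{(1,\dots,1)\}\times\T^e$ is $\iota^*\varphi^*\LL'_j$. So \eqref{chern} says that $c_1(\mathscr B_j)=0$ for all $j$.

If $c(g,y)$ is independent of $y\in S$, then $\mathscr B_j$ is flat on the deformation retract $S/\Pi$. As $H^2(\T^e,\Z)$ is torsion free, \eqref{chern} follows. This proves that the condition is necessary. By Lemma \ref{constant}, it also proves that the condition holds for isomorphisms. If $\varphi(\TT)\subset\TT'$, the sections $\varphi^*z'_j$ trivialize the bundles $\iota^*\varphi^*\LL'_j$. If $e\leq1$, the cohomology group is zero.

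Assume now \eqref{chern}, and fix $j\in B$. The bundle $\mathscr B_j$ is holomorphically trivial. So the product $f$ of $F_j$ with a suitable nowhere vanishing function is $\Pi$-invariant. The divisor of $f$ is that of $F_j$, and it is $G$-invariant by \eqref{lift}.

The compact torus $((S^1)^p\times W_\R)/(\chi,\tau)(\Pi)$ acts on $\Yb/\Pi$. Let $C$ be the closure of the image of $G_\R$ in this torus. The current $dd^c\log|f|$ is invariant under $G_\R$, hence under $C$ by continuity. With respect to the Haar probability measure, set
\[
\ell=\int_C\log|f\circ s|\,ds.
\]
This function is locally integrable and $C$-invariant, and $dd^c\ell=dd^c\log|f|$. So $\ell-\log|f|$ agrees almost everywhere with a pluriharmonic function. On the simply connected manifold $\Yb$, the latter equals $\log|E(u)|$ for some holomorphic $u$.

The function $f_1=fE(u)$ has $G_\R$-invariant modulus. Hence, for $g\in G_\R$, the function $f_1\circ g$ is a constant multiple of $f_1$. The expression
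\[
f_1(gy_1)f_1(y_2)-f_1(y_1)f_1(gy_2)
\]
is holomorphic in $g$ and vanishes on $G_\R$, so it vanishes on $G$. Thus $f_1\circ g=\kappa_j(g)f_1$ for all $g\in G$.

Writing $F_j=f_1E(t_j)$, we obtain
\[
\chi'_j(c(g,y))=\frac{F_j(gy)}{F_j(y)}=\kappa_j(g)\,E\big(t_j(gy)-t_j(y)\big)
\]
where $F_j\neq0$, and the two outer terms agree everywhere by continuity. Lemma \ref{straight} with $N=\Yb$ finishes the proof.
\end{proof}

\begin{example}
Condition \eqref{chern} can fail as soon as $e=2$. The Stein manifold $\T^2$ carries a holomorphic line bundle with non-zero Chern class, and finitely many sections generate it. The resulting map to a projective space has no equivariant lift.
\end{example}

\begin{remark}\label{poly}
Suppose that the $v_i$ generate $V_\R$ as a convex cone, as they do for a complete fan. Then $e=0$, and $\g$ contains a vector with positive real entries $q_i$. So $G$ contains the contractions $z\mapsto(\exp(-sq_i)z_i)_i$, $s>0$. Only finitely many monomials have a given weight for this flow. Hence $G$-invariant functions are constant and equivariant lifts are polynomial. For automorphisms of $Y$, polynomiality was proved by Taroyan \cite{Tar}.
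\end{remark}

\subsection{The equivalence of categories}

\begin{theorem}\label{equivalence}
Let $\varphi:\XX\to\XX'$ be a morphism with $\varphi(\TT)\subset\TT'$. Then $\varphi$ is the twist of a toric morphism by a holomorphic function $u:\XX\to V'$. The corresponding morphism of fans is unique.
\end{theorem}

\begin{proof}
By Theorem \ref{equivariant}, $\varphi$ has an equivariant lift $(F,\alpha)$. The first $p'$ components of $F$ vanish only on the hyperplanes $z_i=0$. So
\[
F=(z^ME(u_1),\,u_2)
\]
for a non-negative integer matrix $M$ and holomorphic maps $u_1:\Yb\to\C^{p'}$ and $u_2:\Yb\to W'$.

By equivariance, $u_k(gy)-u_k(y)$ is independent of $y$ for $k=1,2$. By Lemma \ref{fourier} ii) applied on $S$, this difference is a linear function of $\tau(g)$. Hence $u_1=mw+\tilde u_1$ and $u_2=Aw+\tilde u_2$, with $m$ and $A$ linear and $\tilde u_1$, $\tilde u_2$ invariant under $G$.

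The map $(z^ME(mw),Aw)$ is then $\alpha$-equivariant and sends $Y$ to $Y'$. By Lemma \ref{monomial}, it induces a toric morphism. The gauge change $[-\tilde u_1,0]\in\GG'$ shows that $\varphi$ is its twist by $u=v'(\tilde u_1)+\tilde u_2$.

For uniqueness, note that $H$ is the map induced by $\varphi$ from $\pi_1(\TT)=\Lambda$ to $\pi_1(\TT')=\Lambda'$, and that $H$ determines $L$. The entry $M_{ji}$ is the order of vanishing of $\varphi^*z'_j$ along $z_i=0$. A twist changes neither $H$ nor $M$.
\end{proof}

Thus \emph{the category of real abstract fans is equivalent to the category of the pairs $(\XX,\TT)$, with all holomorphic morphisms of pairs taken up to twist.} For complete fans, twists are constant translations, by Remark \ref{poly}. For dense fans, the quantum torus can be forgotten as well.

\begin{corollary}\label{dense}
Let $\FF$ be dense. Then every morphism $\XX\to\XX'$ whose image is not contained in the boundary is a toric morphism followed by a constant translation. In particular, this holds for every isomorphism.
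\end{corollary}

\begin{proof}
A closed analytic subset of $V$ that is invariant under $\Lambda$ is invariant under $V_\R$, so it is empty or equal to $V$. Applied to the zero sets of the $\varphi^*z'_j$ in $\TT=[V/\Lambda]$, this gives $\varphi(\TT)\subset\TT'$. Applied to the level sets of the function $u$ of Theorem \ref{equivalence}, it shows that $u$ is constant.
\end{proof}

This completes the proof of Theorem \ref{B}. When the rays span, Theorem \ref{rigid} can also be made more precise.

\begin{corollary}
Let $\FF$ be real with $e=0$. Then every isomorphism $\XX\to\XX'$ is joined to a toric isomorphism by a continuous path of isomorphisms.
\end{corollary}

\begin{proof}
Take an equivariant lift $(F,\alpha)$. The last paragraph of the proof of Lemma \ref{constant} shows that $\alpha$ is an isomorphism. Hence $F:Y\to Y'$ is a biholomorphism, being a map of principal bundles over an isomorphism. We deform it through $\alpha$-equivariant biholomorphisms.

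The point $F(0)$ is fixed by $G'$ and lies on every $Z'_{I'}$. So translations by its multiples commute with $G'$ and preserve $Y'$, and we may assume $F(0)=0$. The maps $z\mapsto F(sz)/s$ then join $F$ to $dF_0$.

Consider the complex vector space of $\alpha$-equivariant linear maps sending each $Z_I$ into $Z'_{I'}$. It contains $dF_0$ and the permutation $\sigma$ from the proof of Theorem \ref{rigid}. Its invertible elements form a connected set, and each of them maps $Y$ onto $Y'$.
\end{proof}

\section{Toric varieties, LVMB manifolds and Moduli Spaces}

In this section, we apply Theorem \ref{rigid} to ordinary complex spaces and to the moduli spaces of \cite{KLMV}.

\subsection{Classical toric varieties}
A singular toric variety is not the stack of an abstract fan, so one more argument is needed.

\begin{corollary}\label{classical}
Two normal toric varieties $X_\Sigma$ and $X_{\Sigma'}$ are biholomorphic if and only if an isomorphism of their lattices carries $\Sigma$ onto $\Sigma'$.
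\end{corollary}

\begin{proof}
Regard $\Sigma$, with its primitive generators, as a quantum fan in its lattice. Cox's construction \cite{Cox1} gives a $G$-invariant map $\varpi:Y\to X_\Sigma$. The preimage of the affine chart $X_\delta$ of a cone $\delta$ is the set where $z_i\neq0$ for all rays $i$ not in $\delta$.

The regular cones form a subcomplex of $K$ containing every singleton. It defines the same $G$ and $\Yb$, and an open set $Y_0\subset Y$ whose complement has codimension at least two. By Example \ref{exchart}, $\varpi$ identifies $[Y_0/G]$ with the smooth locus of $X_\Sigma$.

A biholomorphism $\varphi:X_\Sigma\to X_{\Sigma'}$ preserves the smooth loci. By Proposition \ref{lifting}, the restrictions of $\varphi$ and $\varphi^{-1}$ to these loci have lifts $(F,c)$ and $(F',c')$. These lifts, and the gauge changes in \eqref{inverse}, extend to $\Yb$ and $\Yb'$.

We claim that $F(Y)\subset Y'$. Given $y\in Y$, choose a cone $\delta'$ and a neighbourhood $\Omega$ of $y$ with $\varphi(\varpi(\Omega))\subset X_{\delta'}$. On $\Omega\cap Y_0$ we have $\varpi'\circ F=\varphi\circ\varpi$, so $\prod_{j\notin\delta'}F_j$ has no zero there. Its zero set in $\Omega$ thus has codimension at least two, and is therefore empty. This proves the claim.

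In the same way, $F'(Y')\subset Y$. So the lifts define an isomorphism $[Y/G]\to[Y'/G']$, and Theorem \ref{rigid} applies. The converse is classical.
\end{proof}

\subsection{LVMB manifolds}
By Example \ref{exquot}, Theorem \ref{rigid} applies to every quotient $X_\Sigma/\mathfrak h$ of a toric manifold by a linear subspace acting freely and properly, compact or not. Two such quotients are biholomorphic if and only if some biholomorphism between them extends an isomorphism of their open orbits as Lie groups.

In particular, the moduli spaces of LVMB manifolds in \cite[Section 11]{KLMV}, which are defined by this equivariant relation, classify these manifolds up to arbitrary biholomorphism. In the compact case, this can also be deduced from \cite{Ish} and the conjugacy of maximal tori in the automorphism group.

\subsection{Moduli Spaces}
The moduli spaces of quantum toric stacks in \cite[Section 11]{KLMV} are defined by isomorphism of fans. Theorem \ref{A} therefore gives the following.

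\begin{corollary}
Distinct points of the moduli space of $\Gamma$-complete quantum toric stacks of a given combinatorial type represent non-isomorphic analytic stacks. The same holds for the calibrated moduli spaces without virtual generators.
\end{corollary}

Virtual generators are an additional marking, which the analytic stack does not remember.

\begin{example}
Consider the calibrated quantum projective lines given by
\[
h_s(x_1,x_2,x_3)=x_1-x_2+sx_3,\qquad s\in\R,
\]
with $b_1=e_1$ and $b_2=e_2$. An isomorphism of abstract fans has $L=\pm1$ and $He_3\in\pm e_3+\Z e_1+\Z e_2$, and every such choice of $He_3$ is invertible. By Theorem \ref{A}, the stacks with parameters $s$ and $s'$ are isomorphic if and only if $s'\in\pm s+\Z$. If $e_3$ is declared a virtual generator, the isomorphisms of \cite{KLMV} must fix it, and the condition becomes $s'=\pm s$.
\end{example}

\end{document}
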